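\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,enumitem,hyperref}

\newcommand{\bfC}{\mathbf C}\newcommand{\bfF}{\mathbf F}\newcommand{\bfP}{\mathbf P}
\newcommand{\bfQ}{\mathbf Q}\newcommand{\bfZ}{\mathbf Z}
\newcommand{\fo}{\mathfrak o}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}\newcommand{\fd}{\mathfrak d}\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\dF}{\mathcal F}\newcommand{\dO}{\mathcal O}\newcommand{\dP}{\mathcal P}
\newcommand{\dS}{\mathcal S}\newcommand{\dX}{\mathcal X}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
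\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\title{The classification of $p$-adically uniformized fake quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendel and Vdovina showed that exactly fourteen irreducible lattices of Euler characteristic one act freely on a product of two $p$-adic Drinfeld upper half planes, and that $p=3$ or $5$ for all of them. We remove, in turn, the hypothesis of irreducibility and the hypothesis on the number of factors. For every pair of $p$-adic fields, we determine which families of reducible fake quadrics contain a uniformized surface. Eleven families occur, and every pair of non-archimedean local fields of the same type uniformizes uncountably many fake quadrics. We also prove that no irreducible lattice of Euler characteristic $\pm1$ acts freely on a product of three or more $p$-adic upper half planes.
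\end{abstract}

\maketitle

\section{Introduction}

Non-archimedean uniformization turns a group acting on a product of trees into a variety of general type. This paper determines which of the numerically smallest such varieties arise in characteristic zero.

By a \emph{fake quadric} we mean a smooth minimal projective surface of general type with $c_1^2=8$, $c_2=4$ and $b_1=0$. It is \emph{reducible} if it has a finite \'etale cover by a product of curves. The reducible complex fake quadrics were classified by Bauer--Catanese--Grunewald \cite{BCG} and Frapporti \cite{Fr}, and Table~\ref{tab:main} lists them. The remaining quotients of the bidisk were enumerated up to commensurability by Linowitz--Stover--Voight \cite{LSV}. Stix--Vdovina \cite{SV} and Rungtanapirom \cite{Ru} found fake quadrics uniformized over $\bfF_3((t))$ and $\bfF_2((t))$. Their lattices are torsion-free. Allcock and Kato \cite{AK} showed, in the case of fake projective planes, that lattices with torsion can also be used.

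Let $F_1,\dots,F_r\subset\bfC_p$ be finite extensions of $\bfQ_p$, with residue fields of orders $q_1,\dots,q_r$. Write $\Omega_F=\bfP^{1,\mathrm{an}}\smallsetminus\bfP^1(F)$ for the Drinfeld upper half plane. The group
$$
H=\Bigl(\prod_{j=1}^r\PGL_2(F_j)\Bigr)\rtimes\{\sigma\in S_r: F_{\sigma(j)}=F_j\text{ for all }j\}
$$
acts on $\Omega=\prod_j\Omega_{F_j}$. A \emph{lattice} is a discrete cocompact subgroup. It is \emph{reducible} if it is virtually a product of lattices in two complementary subproducts. If a lattice $\Gamma\le H$ acts freely on $\Omega(\bfC_p)$, then $Y_\Gamma=\Gamma\backslash\Omega$ is a smooth projective variety with $\chi(\dO_{Y_\Gamma})=\chi(\Gamma)$.

Mendel and Vdovina \cite[Theorem A]{MV} classify the lattices $\Gamma$ that act freely and have $\chi(\Gamma)=1$, assuming that $r=2$ and that $\Gamma$ is irreducible (equivalently, that it comes from a quaternion algebra). They find seven lattices with $p=3$, defined over $\bfQ(\sqrt7)$, and seven with $p=5$, defined over $\bfQ(\sqrt6)$. All of them contain torsion. We remove each of the two assumptions. The answer involves two classes of local fields:
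\begin{align*}
\dF_1&=\{F: p\text{ is odd}\}\cup\{F/\bfQ_2\text{ unramified}\}\cup\{\bfQ_2(\sqrt{-1})\},\\
\dF_2&=\{F: q=3\}\cup\{F/\bfQ_2\text{ unramified}\}.
\end{align*}
Here $p$ and $q$ are the characteristic and the order of the residue field of $F$. To compare with complex surfaces we fix an isomorphism $\bfC_p\cong\bfC$.

\begin{thmABC}\label{thm:A}
Let $r=2$, and let $\Gamma\le H$ be any lattice acting freely on $\Omega(\bfC_p)$ such that $Y_\Gamma$ is a fake quadric. Then either $\Gamma$ is one of the fourteen lattices of Mendel--Vdovina, or $Y_\Gamma$ lies in one of the families 1--11 of Table~\ref{tab:main} and, possibly after interchanging $F_1$ and $F_2$, the condition in the last column holds.

Conversely, if $F_1$ and $F_2$ satisfy the condition for one of these families, then the family contains $Y_\Gamma$ for some lattice $\Gamma\le H$ acting freely on $\Omega(\bfC_p)$.
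\end{thmABC}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rlll}
\toprule
 & $G$ & signatures & uniformized by $\Omega_{F_1}\times\Omega_{F_2}$\\
\midrule
1 & $C_2^3$ & $(2^5),\ (2^6)$ & always\\
2 & $C_2^4$ & $(2^5),\ (2^5)$ & $F_1,F_2\in\dF_1$\\
3 & $C_3^2$ & $(3^4),\ (3^4)$ & $q_1=q_2\in\{2,5\}$\\
4 & $D_4\times C_2$ & $(2^3,4),\ (2^6)$ & $F_1\in\dF_2$\\
5 & $C_2^2\rtimes C_4$ & $(2^2,4^2),\ (2^2,4^2)$ & $F_1,F_2\in\dF_2$\\
6 & $C_2^2\wr C_2$ & $(2^3,4),\ (2^2,4^2)$ & $F_1,F_2\in\dF_2$\\
7 & $S_4\times C_2$ & $(2,4,6),\ (2^6)$ & $F_1=\bfQ_3$\\
8 & $S_4$ & $(3,4^2),\ (2^6)$ & $F_1=\bfQ_3$\\
9 & $A_5$ & $(2,5^2),\ (3^4)$ & $F_1=\bfQ_2(\sqrt5)$ and $q_2=2$\\
10 & $A_5$ & $(3^2,5),\ (2^5)$ & $F_1=\bfQ_5(\sqrt5)$\\
11 & $D_4\times C_2^2$, mixed & $(2^5),\ (2^5)$ & $F_1=F_2\in\dF_1$\\
\midrule
12 & $A_5$ & $(5^3),\ (2^3,3)$ & never\\
13 & $C_5^2$ & $(5^3),\ (5^3)$ & never\\
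14 & order $128$, mixed & $(4^3),\ (4^3)$ & never\\
\bottomrule
\end{tabular}
\medskip
\caption{The reducible fake quadrics. Each is a free quotient of a product of curves $X_1\times X_2$ by a finite group, and $G$ is the subgroup preserving the factors. It has index $2$ in the mixed cases and index $1$ otherwise. The signatures are the branching orders of $X_j\to X_j/G\cong\bfP^1$, with exponents denoting repetition.}
\label{tab:main}
\end{table}

For $F_1=F_2=\bfQ_p$, the number of reducible families that occur is therefore $7$, $8$, $4$ for $p=2,3,5$, and it is $3$ for every $p\ge7$. Our second result shows that allowing more factors, or the other sign of $\chi$, produces no further irreducible lattices.

\begin{thmABC}\label{thm:B}
Let $r\ge2$ be arbitrary, and let $\Gamma\le H$ be an irreducible lattice acting freely on $\Omega(\bfC_p)$ with $|\chi(\Gamma)|=1$. Then $r=2$, and so $\Gamma$ is one of the fourteen lattices of Mendel--Vdovina.
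\end{thmABC}

Over $\bfC$ the situation is different: D\v{z}ambi\'c \cite{Dz} constructed irreducible fourfolds with the Betti numbers of $(\bfP^1)^4$. Our last result holds in every characteristic.

\begin{thmABC}\label{thm:C}
Let $F_1$ and $F_2$ be non-archimedean local fields contained in a common complete algebraically closed valued field. Then uncountably many pairwise non-isomorphic fake quadrics are free quotients of $\Omega_{F_1}\times\Omega_{F_2}$ by lattices in $\PGL_2(F_1)\times\PGL_2(F_2)$. There is such a lattice without torsion if and only if $q_1=q_2\in\{2,3\}$.
\end{thmABC}

Products of these surfaces have $\chi=1$, so Theorem~\ref{thm:B} fails for reducible lattices for every even $r\geq 4$. We do not classify those higher-dimensional quotients.

The constructions use amalgams of finite groups acting on trees, and the obstructions come from counting fixed vertices. Both techniques are familiar from the work of Lubotzky--Weigel \cite{LW} and Du \cite{Du} on minimal covolumes, and from Kato's work on $p$-adic triangle groups \cite{Ka}. The proof of Theorem~\ref{thm:B} follows the volume method of \cite{CF,BP,Dz,LSV}. Its main point is that each prime of small norm that lowers the volume raises the discriminant by more than enough to compensate. The classifications that we quote from \cite{BCG,Fr,MV} were obtained by computer. Our own arguments need only the numerical values of two integrals and a few rapidly convergent series.

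Section~\ref{sec:trees} collects facts on lattices in $\PGL_2(F)$, and Section~\ref{sec:unif} relates them to reducible fake quadrics. Section~\ref{sec:examples} contains the constructions and the proof of Theorem~\ref{thm:C}. Theorem~\ref{thm:A} is completed in Section~\ref{sec:obstructions}, and Theorem~\ref{thm:B} is proved in Section~\ref{sec:irreducible}.

\begin{nota}
The following conventions are used throughout.
\begin{itemize}
\item A local field $F$ has valuation ring $\fo$, uniformizer $\varpi$, and valuation $\val$ with $\val(\varpi)=1$.
\item $\zeta_m$ is a primitive $m$th root of unity, $\mu_m=\langle\zeta_m\rangle$, and $i=\zeta_4$.
\item $C_n$ is the cyclic group of order $n$, and $D_n$ is the dihedral group of order $2n$.
\item For $\Gamma\le H$, the group $\Gamma^*$ is $\Gamma\cap\prod_j\PGL_2(F_j)$.
\item Points and varieties are taken over a complete algebraically closed field, which is $\bfC_p$ except in Theorem~\ref{thm:C}.
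\end{itemize}
\end{nota}

\section{Lattices acting on trees}\label{sec:trees}

We identify the vertices of the Bruhat--Tits tree $T$ of $F$ with the discs $x+\varpi^k\fo$, and its ends with $\bfP^1(F)$. References for this section are \cite{Se,GvdP,LW}.

\subsection{Elements of finite order}

Call a non-trivial element of finite order in $\PGL_2(F)$ \emph{split} if its fixed points lie in $\bfP^1(F)$, and \emph{elliptic} otherwise. A lattice acts on $\Omega_F$ with finite stabilizers, so its non-trivial elements with a fixed point in $\Omega_F$ are exactly the elliptic ones.

For the rest of this subsection $F$ is $p$-adic. A finite subgroup of $\PGL_2(F)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. It is cyclic if it fixes a point of $\bfP^1$, and it is a $p$-group if it fixes a vertex and all its neighbors. The \emph{axis} of a split element is the geodesic joining its fixed points. Put
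$$
\nu_2=1+\val(2),\qquad \nu_3=1+\val(3),\qquad \nu_5=1+\val(\sqrt5).
$$

\begin{lem}\label{lem:torsion}
Let $g\in\PGL_2(F)$ have finite order $m\ge2$.
\begin{enumerate}
\item If $m\ge3$, then $\zeta_m+\zeta_m^{-1}\in F$, and $g$ is split if and only if $\zeta_m\in F$.
\item If $m=2$, then $g$ is split if and only if $-\det g$ is a square. If moreover $g$ is a square, lies in a subgroup $A_4$, or is a product of two split involutions, then $\det g$ is a square, so $g$ is split if and only if $i\in F$.
\item If $g$ is split, it fixes exactly the vertices within distance $\val(\zeta_m-1)$ of its axis.
\item If $m\in\{3,5\}$, or if $m=2$ and $\det g$ is a square, then $g$ fixes at least $\nu_m$ vertices. If $m=4$ and $p$ is odd, then $g$ fixes a vertex.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), the multipliers at the two fixed points are $\zeta_m^{\pm1}$, and a Galois automorphism interchanges the fixed points exactly when it interchanges the multipliers. For (b), an involution has trace zero, and $\det$ is a homomorphism to $F^\times/F^{\times2}$. For (c), the map $z\mapsto\zeta_m z$ fixes $x+\varpi^k\fo$ if and only if $k-\val(x)\le\val(\zeta_m-1)$.

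For (d) with $m=2,3,5$, lift $g$ to $\tilde g\in\SL_2(F)$ of order $4,3,5$ respectively. The trace and determinant of $1-\tilde g$ both equal $\tau=2-\tr\tilde g$, and $\val(\tau)=\nu_m-1$. So $1-\tilde g$ is conjugate to $\left(\begin{smallmatrix}0&-\tau\\1&\tau\end{smallmatrix}\right)$, which preserves $\varpi^j\fo\oplus\fo$ for $0\le j\le\val(\tau)$. If $m=4$, then $(\tr g)^2=2\det g$. For $p$ odd, $\val(\det g)$ is therefore even and $g$ inverts no edge.
\end{proof}

\subsection{Mass and signature}

Let $F$ be any local field and $N\le\PGL_2(F)$ a lattice. Its \emph{mass} and Euler characteristic are
$$
M=\sum_{v\in N\backslash T^{(0)}}\frac1{|N_v|},\qquad \chi(N)=\frac{1-q}{2}\,M.
$$
The group $N$ has a normal Schottky subgroup $N'$ of finite index. The Mumford curve $N'\backslash\Omega_F$ has genus $1-\chi(N')$, and its Jacobian is equivariantly uniformized by the torus with character group $N'^{\mathrm{ab}}$. Hence $X_N=N\backslash\Omega_F$ is a smooth projective curve with totally degenerate Jacobian, and its genus is the rank of $N^{\mathrm{ab}}$.

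Now let $F$ be $p$-adic. We say that $N$ has \emph{signature} $(m_1,\dots,m_b)$ if $X_N\cong\bfP^1$ and the $m_j$ are the branching orders of $\Omega_F\to X_N$. The Riemann--Hurwitz formula then gives
\begin{equation}\label{eq:mass}
(q-1)M=\sum_j\Bigl(1-\frac1{m_j}\Bigr)-2.
\end{equation}
We bound $M$ from below by double counting. Let $\dX$ be an $N$-set with finite stabilizers, and let $\sim$ be an $N$-invariant relation between $\dX$ and $T^{(0)}$. Counting the orbits of related pairs, each weighted by the inverse order of its stabilizer, gives
\begin{equation}\label{eq:count}
\sum_{x\in N\backslash\dX}\frac{\#\{v:x\sim v\}}{|N_x|}=\sum_{v\in N\backslash T^{(0)}}\frac{\#\{x:x\sim v\}}{|N_v|}.
\end{equation}

\begin{lem}\label{lem:bounds}
Let $b_m$ be the number of entries of the signature of $N$ equal to $m$.
\begin{enumerate}
\item $M\ge b_5\nu_5/60$, and equality forces every vertex group to be $A_5$.
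\item $M\ge b_3\nu_3/60$. If $N$ contains no $A_5$, then $M\ge b_3\nu_3/24$, and equality forces $N$ to contain $A_4$.
\item If $p$ is odd, then $M\ge b_4/24$. If also $N$ contains no $A_4$, then $M\ge b_4/8$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\dX$ be the set of $z\in\Omega_F$ with $|N_z|=m$, and let $z\sim v$ if $N_z$ fixes $v$. By Lemma~\ref{lem:torsion}(d), the left side of \eqref{eq:count} is at least $b_m\nu_m/m$, where we put $\nu_4=1$. A point related to $v$ has stabilizer of order $m$ in $N_v$. For $m\ge3$ there are at most two such points if $N_v$ is cyclic or dihedral. For $A_4$ there are $8$, with $m=3$. For $S_4$ there are $8$ and $6$, with $m=3$ and $4$. For $A_5$ there are $20$ and $12$, with $m=3$ and $5$.
\end{proof}

\subsection{Constructing lattices}

The following is a standard application of Bass--Serre theory, valid over any local field.

\begin{lem}\label{lem:amalgam}
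Let $A\le\PGL_2(F)$ be a finite group preserving a finite subtree $U$. Let $\epsilon_1,\dots,\epsilon_k$ represent the $A$-orbits of edges with exactly one endpoint in $U$. Suppose that $B_j\le\PGL_2(F)$ contains $A_{\epsilon_j}$ with index $2$ and inverts $\epsilon_j$. Then $\langle A,B_1,\dots,B_k\rangle$ is a lattice, and it is the amalgam of $A$ with the $B_j$ along the $A_{\epsilon_j}$.
\end{lem}

\begin{proof}
Let $N$ be the abstract amalgam, and let $U^+$ be $U$ with the adjacent half-edges attached. Glue copies of $U^+$ indexed by $N/A$ along midpoints indexed by the sets $N/B_j$. The result is a tree with an $N$-equivariant map to $T$. Two half-edges meet at each midpoint, and they map to the two halves of an edge. So the map is a local isomorphism, hence an isomorphism. Thus $N$ acts on $T$ with finite quotient and with vertex groups conjugate into $A$. In particular $N\to\PGL_2(F)$ is injective with discrete image.
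\end{proof}

\section{Uniformization of reducible fake quadrics}\label{sec:unif}

For $j=1,2$, let $N_j\le\PGL_2(F_j)$ be a lattice and $\phi_j:N_j\to G$ a surjection onto a finite group. Let $\Sigma_j\subseteq G$ be the image of the set of elliptic elements of $N_j$, put $X_j=X_{\ker\phi_j}$, and consider
\begin{equation}\label{eq:fiber}
\Gamma=\{(x,y)\in N_1\times N_2:\phi_1(x)=\phi_2(y)\}.
\end{equation}

\begin{lem}\label{lem:fiber}
The reducible lattices in $\PGL_2(F_1)\times\PGL_2(F_2)$ are exactly the groups \eqref{eq:fiber}, and $\chi(\Gamma)=|G|\chi(N_1)\chi(N_2)$. The group $\Gamma$ acts freely on $\Omega$ if and only if $\Sigma_1$, $\Sigma_2$ and $\{1\}$ are pairwise disjoint. In that case $Y_\Gamma=(X_1\times X_2)/G$, where $G$ acts freely on the product and faithfully on each factor. This surface is a fake quadric if and only if $\chi(\Gamma)=1$ and both $N_j^{\mathrm{ab}}$ are finite.
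\end{lem}

\begin{proof}
If $\Gamma$ is reducible, then $\Gamma_j=\Gamma\cap\PGL_2(F_j)$ is a lattice. Take $N_j$ to be the projections of $\Gamma$ and $G=\Gamma/(\Gamma_1\times\Gamma_2)$. The group \eqref{eq:fiber} has index $|G|$ in $N_1\times N_2$. A pair $(x,y)$ has a fixed point exactly when each of $x$ and $y$ is trivial or elliptic, which gives the criterion for freeness. The action on $X_j$ is faithful because some point of $\Omega_{F_j}$ has trivial stabilizer in $N_j$. If $\Gamma$ acts freely, then $X_j$ has genus $1-|G|\chi(N_j)\ge2$. So $Y_\Gamma$ has ample canonical bundle and $c_1^2=2c_2=8\chi(\Gamma)$. Finally, $b_1(Y_\Gamma)=b_1(X_{N_1})+b_1(X_{N_2})$.
\end{proof}

Suppose that $\ker\phi_j$ contains no elliptic element. Then $\phi_j$ identifies the stabilizer of a point of $\Omega_{F_j}$ with that of its image in $X_j$, so $N_j$ has the same signature as the action of $G$ on $X_j$. We will use the complex classification in the following form.

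\begin{thm}[\cite{BCG,Fr}]\label{thm:BCG}
Let a complex fake quadric be the quotient of a product of curves $X_1\times X_2$ by a free action of a finite group. Suppose that the subgroup $G$ preserving the factors acts faithfully on each of them. Then $X_j/G\cong\bfP^1$, and $G$ and the two signatures form a row of Table~\ref{tab:main}. The row depends only on the surface. Each of the rows 1--11 is a single connected component of the moduli space.
\end{thm}

\section{Examples of small lattices}\label{sec:examples}

Most of our lattices are modeled on the following amalgams, in which $a,b,c,d$ are involutions.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcl}
\toprule
$P$ & factors & $-\chi(P)$ & fields\\
\midrule
$P_1=C_2*C_2^2$ & $\langle a\rangle,\ \langle c,d\rangle$ & $1/4$ & all\\
$P_2=C_2*C_2*C_2$ & & $1/2$ & all\\
$P_3=C_2^2*_{C_2}C_2^2*_{C_2}C_2^2$ & $\langle a,b\rangle,\ \langle b,c\rangle,\ \langle c,d\rangle$ & $1/4$ & $\dF_1$\\
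$P_4=D_4*_{C_2}C_2^2$ & $\langle a,b\rangle,\ \langle b,c\rangle$ & $1/8$ & $\dF_2$\\
$P_5=D_4*_{C_2}D_4$ & $\langle a,b\rangle,\ \langle b,c\rangle$ & $1/4$ & $\dF_2$\\
$P_6=C_4*C_2$ & & $1/4$ & $\dF_2$\\
$P_7=C_3*C_3$ & & $1/3$ & $q\in\{2,5\}$\\
\bottomrule
\end{tabular}
\end{center}
We say that a lattice $N$ has \emph{type} $P$ if $\chi(N)=\chi(P)$ and there is a surjection $N\to P$ with two properties. Its kernel is generated by elements of finite order, and no elliptic element maps to the identity or to a conjugate of an amalgamated involution. In particular $N^{\mathrm{ab}}$ is finite. The image of an elliptic element is conjugate to one of $a,ab,bc,cd,d$ in $P_3$, and to a non-trivial power of one of $a,ab,bc,c$ in $P_4$ and $P_5$.

\begin{prop}\label{prop:types}
For each $P$ above and each field $F$ listed with it, $\PGL_2(F)$ contains a lattice of type $P$.
\end{prop}

The proof occupies the next three subsections. Let $\epsilon$ be the edge joining $\fo$ and $\varpi\fo$. It is inverted by the involution $\alpha(z)=\varpi/z$.

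\subsection{An example defined over every local field}\label{sec:every}

Suppose that $\mu_m\subset F$ maps isomorphically onto $(\fo/\varpi^k)^\times$. This holds for every $F$ with $(m,k)=(q-1,1)$, and for $\bfQ_2(i)$ with $(m,k)=(4,3)$. Put $u=1+\varpi^{2k-1}$ and
$$
\beta(z)=\zeta_mz,\qquad \gamma(z)=\frac uz,\qquad \delta(z)=\frac{z-u}{z-1}.
$$
The group $A=\langle\beta,\gamma\rangle\cong D_m$ preserves the subtree $U$ of discs $x+\varpi^j\fo$ with $x\in\fo^\times$ and $0\le j<k$. There are two orbits of edges leaving $U$. The first contains $\epsilon$, with stabilizer $\langle\beta\rangle$. The second contains the edge ending at $1+\varpi^k\fo$, with stabilizer $\langle\gamma\rangle$. The involution $\delta$ commutes with $\gamma$. It inverts the second edge, because it is $w\mapsto-\varpi^{2k-1}/w$ in the coordinate $w=z-1$. Lemma~\ref{lem:amalgam} gives a lattice
$$
N=\langle\alpha,\beta\rangle*_{\langle\beta\rangle}\langle\beta,\gamma\rangle*_{\langle\gamma\rangle}\langle\gamma,\delta\rangle\cong D_m*_{C_m}D_m*_{C_2}C_2^2,\qquad\chi(N)=-1/4.
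$$
Every element of finite order is conjugate into one of the three factors. Killing the split subgroup $\langle\beta\rangle$ shows that $N$ has type $P_1$. The preimage of the index $2$ subgroup $\langle a\rangle*\langle dad\rangle*\langle c\rangle$ of $P_1$ has type $P_2$.

If $p$ is odd and $k=1$, or if $F=\bfQ_2(i)$ and $k=3$, then $m$ is even and $u$ is a square. Killing $\beta^2$ gives a surjection $N\to P_3$ that takes $\alpha,\beta,\gamma,\delta$ to $a,b,c,d$. The elements of the factors that map to a conjugate of $1$, $b$ or $c$ are $\beta^j$ and $\beta^{2j}\gamma$. None of them is elliptic, so $N$ has type $P_3$.

\subsection{Examples with elements of order four}\label{sec:four}

The involutions $a(z)=(z+1)/(z-1)$ and $b(z)=-z$ generate a group $D_4$, and $aba(z)=1/z$. If $q=3$, this group fixes the vertex $\fo$ and is transitive on its neighbors, and the stabilizer of $\epsilon$ is $\langle b\rangle$. So $\langle a,b\rangle*_{\langle b\rangle}\langle b,\alpha\rangle\cong P_4$ is a lattice. It has type $P_4$ since $b$ is split.

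If $F/\bfQ_2$ is unramified, put $m=2(q-1)$, and take $A=\langle\zeta_mz,1/z\rangle$ and $U=\{\fo\}$. The two orbits of edges at $\fo$ contain $\epsilon$ and the edge ending at $1+2\fo$. The stabilizer of the latter is $\langle b,aba\rangle$. The involution $a$ inverts it, since $a(z)-1=2/(z-1)$. We obtain a lattice
$$
N\cong D_m*_{C_m}D_m*_{C_2^2}D_4,\qquad\chi(N)=-1/8.
$$
Killing $\mu_{q-1}$ again gives $\langle a,b\rangle*_{\langle b\rangle}\langle b,\alpha\rangle\cong P_4$. The elements of the factors that map to a conjugate of $1$ or $b$ are $\pm\zeta z$ and $\zeta/z$ with $\zeta\in\mu_{q-1}$. None of them is elliptic, so $N$ has type $P_4$.

The group $P_4$ has the index $2$ subgroups
$$
\langle c,b\rangle*_{\langle b\rangle}\langle b,aba\rangle*_{\langle aba\rangle}\langle aba,aca\rangle,\qquad
\langle a,b\rangle*_{\langle b\rangle}\langle b,cac\rangle,\qquad\langle ab\rangle*\langle bc\rangle .
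$$
Their preimages have types $P_3$, $P_5$ and $P_6$. This also covers the remaining fields of $\dF_1$.

\subsection{Examples with elements of order three}

Let $A=\langle1/(1-z)\rangle\cong C_3$ if $q=2$, and let $A=\langle-z,(z+i)/(z-i)\rangle\cong A_4$ if $q=5$. Then $A$ fixes $\fo$ and is transitive on its neighbors, and $A_\epsilon$ is trivial or $\langle-z\rangle$. Apply Lemma~\ref{lem:amalgam} with $B_1=\langle A_\epsilon,\alpha\rangle$. The resulting lattice has the index $2$ subgroup $A*_{A_\epsilon}\alpha A\alpha$, with Euler characteristic $-1/3$. The involutions of this subgroup are split, and killing them shows that it has type $P_7$. This proves Proposition~\ref{prop:types}.

\subsection{Triangle groups}\label{sec:triangle}

We also need three $p$-adic triangle groups. They are not new (compare \cite{Ka}), but the construction is short.
\begin{center}
\begin{tabular}{lccccc}
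\toprule
$F$ & $A$ & $A_\epsilon$ & $B$ & $\widetilde G$ & $-\chi(A*_{A_\epsilon}B)$\\
\midrule
$\bfQ_3$ & $S_4$ & $S_3$ & $S_3\times C_2$ & $S_4\times C_2$ & $1/24$\\
$\bfQ_2(\sqrt5)$ & $A_5$ & $A_4$ & $S_4$ & $S_5$ & $1/40$\\
$\bfQ_5(\sqrt5)$ & $A_5$ & $D_5$ & $D_5\times C_2$ & $A_5\times C_2$ & $1/30$\\
\bottomrule
\end{tabular}
\end{center}
The algebra $(-1,-1)_F$ splits. So the octahedral or icosahedral group $A$ embeds in $\PGL_2(F)$ with unit determinants, and we may assume that it fixes $\fo$. It has no non-trivial normal $p$-subgroup, so it acts on the neighbors of $\fo$ as $\PGL_2(\bfF_3)$, $\PGL_2(\bfF_4)$ or $\PSL_2(\bfF_5)$. These actions are doubly transitive, with $A_\epsilon$ as listed.

Choose $g\in\SL_2(\fo)$ of order $3$, $4$, $5$ respectively with image in $A_\epsilon$. Then $1-g$ is a rotation of order $6$, $4$, $10$ about the same axis as $g$. Together with $A_\epsilon$ it generates the group $B$. Its determinant is a uniformizer, so it moves $\fo$ to a neighbor. That neighbor is fixed by $A_\epsilon$, so $B$ inverts $\epsilon$. Therefore $\widetilde N=A*_{A_\epsilon}B$ is a lattice.

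The natural inclusions define a surjection $\widetilde N\to\widetilde G$ that is injective on finite subgroups. The preimage $N$ of $A$ has index $2$ and is an amalgam of two copies of $A$. Both $\widetilde N$ and $N$ have finite abelianization.

\subsection{The eleven families}\label{sec:families}

\begin{prop}\label{prop:existence}
If $F_1$ and $F_2$ satisfy the condition in one of the rows 1--11 of Table~\ref{tab:main}, then some $Y_\Gamma$ lies in that family.
\end{prop}

\begin{proof}
We give surjections $\phi_j:N_j\to G$ with $\Sigma_1$, $\Sigma_2$ and $\{1\}$ pairwise disjoint. Since $\Sigma_j\cup\{1\}$ is closed under powers, it is enough to compare elements of prime order. In rows 1--10 we have $|G|\chi(N_1)\chi(N_2)=1$, so Lemma~\ref{lem:fiber} gives a fake quadric. Its row is determined by $G$ and the genera of the $X_j$. For a lattice of type $P$ we specify a map from $P$.

\emph{Row 1.} Let $e_1,e_2,e_3$ be a basis of $G$. Send the generators $a,c,d$ of $P_1$ to this basis, so that $\Sigma_1\subseteq\{e_1,e_2,e_3,e_2+e_3\}$. Send the generators of $P_2$ to $e_1+e_2$, $e_1+e_3$ and $e_1+e_2+e_3$.

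\emph{Row 2.} Let $G$ be generated by $e_j$ for $j\in\bfZ/5\bfZ$, with $\sum e_j=0$. Use $P_3$ twice. Send $a,ab,bc,cd,d$ first to the five elements $e_j$, and then to the five elements $e_j+e_{j+1}$.

\emph{Row 3.} Use $P_7$ twice. Send the generators first to $(1,0),(0,1)$ and then to $(1,1),(1,-1)$.

\emph{Row 4.} Write $G=\langle a,b\rangle\times\langle c\rangle$, a quotient of $P_4$. The involutions in $\Sigma_1$ are conjugate to $a$, $(ab)^2$, $bc$ or $c$. Send the generators of $P_2$ to $b$, $ac$ and $(ab)^2c$.

\emph{Row 5.} Write $G=\langle x,y\mid x^4,\ y^2,\ [x,y]\text{ central}\rangle$ and use $P_6$ twice. Send the generators first to $x,y$ and then to $xy,x^2y$. The involutions $x^2$, $y$, $(xy)^2=x^2[x,y]$ and $x^2y$ are pairwise non-conjugate.

\emph{Row 6.} Let $x,y,w$ be the non-zero elements of $C_2^2$, and let $t\in G$ interchange the two copies of $C_2^2$. Send $a,b,c\in P_4$ to $t,(w,0),(y,w)$. The involutions in $\Sigma_1$ are conjugate to $t$, $(w,w)$, $(x,w)$ or $(y,w)$. Send $a,b,c\in P_5$ to $(x,0),t,(y,0)$. The involutions in $\Sigma_2$ are conjugate to $(x,0)$, $(x,x)$, $(y,y)$ or $(y,0)$.

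\emph{Rows 7 and 8.} Use $\widetilde N\to S_4\times\langle z\rangle$ and $N\to S_4$ from Section~\ref{sec:triangle}. A transposition in $A\cong\PGL_2(\bfF_3)$ fixes two points of $\bfP^1(\bfF_3)$, so it is split by Hensel's lemma. Hence $\Sigma_1$ contains no conjugate of $(12)$ or of $(12)(34)z$. Send the generators of $P_2$ to $(12),(23),(12)(34)z$ for row 7, and to $(12),(23),(34)$ for row 8.

\emph{Row 9.} Use $N\to A_5$ over $\bfQ_2(\sqrt5)$. This field contains $\zeta_3$, so $\Sigma_1$ has no element of order $3$. Send the generators of $P_7$ to $(123)$ and $(345)$.

\emph{Row 10.} Use $N\to A_5$ over $\bfQ_5(\sqrt5)$. This field contains $i$, so $\Sigma_1$ has no involution. Map $P_1$ onto $A_5$ by sending $a,c,d$ to $(12)(35)$, $(12)(34)$, $(13)(24)$.

\emph{Row 11.} Let $N$ have type $P_3$, and let $\phi:N\to G=\langle a,d\rangle\times\langle b,c\rangle=D_4\times C_2^2$ be the evident surjection. Put $z=(ad)^2$. The elliptic elements map into
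$$
\Sigma=\{a,ab,cd,d\}\cdot\langle z\rangle\ \cup\ \{bc\}.
$$
Define $\theta\in\Aut(G)$ by $(a,b,c,d)\mapsto(abc,b,cz,bcd)$. Then $\theta$ fixes $ad$, its square is conjugation by $ad$, and
$$
\theta(\Sigma)=\{abc,ac,bd,bcd\}\cdot\langle z\rangle\ \cup\ \{bcz\}
$$
is disjoint from $\Sigma$. So $\Gamma^*=\{(x,y)\in N^2:\theta\phi(x)=\phi(y)\}$ acts freely, and $\chi(\Gamma^*)=2$. Choose $h\in N$ with $\phi(h)=ad$, and let $g(z_1,z_2)=(z_2,hz_1)$. We have $g^2=(h,h)\in\Gamma^*$, and $g(x,y)g^{-1}=(y,hxh^{-1})\in\Gamma^*$ for $(x,y)\in\Gamma^*$. Hence $\Gamma=\langle\Gamma^*,g\rangle$ has $\chi(\Gamma)=1$. The first coordinate of $((x,y)g)^2$ is $xyh$. Its image under $\phi$ is congruent to $ad$ modulo the center of $G$. So this square is a non-trivial element of $\Gamma^*$, and $(x,y)g$ has no fixed point. Thus $Y_\Gamma$ is a fake quadric of mixed type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
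Lemma~\ref{lem:fiber} and the construction for row 1 are valid in every characteristic. Take $k=1$ in Section~\ref{sec:every}. Then $N_1$ contains the element $\gamma\alpha$, with multiplier $(1+\varpi)/\varpi$, and there are uncountably many choices of $\varpi$.

The surface $Y_\Gamma$ has a finite \'etale cover by a product of two Mumford curves, and the Schottky group of the first contains a power of $\gamma\alpha$. A projective surface has only countably many finite \'etale covers. A product of two curves of genus at least $2$ determines its factors, and a Mumford curve determines its Schottky group up to conjugacy \cite{GvdP}. So each isomorphism class of surfaces arises from at most countably many $\varpi$.

If $\Gamma$ is torsion-free, then $4\chi(\Gamma)$ is $(q_1-1)(q_2-1)$ times the number of vertex orbits on the product of trees. Since $q_1$ and $q_2$ are powers of the same prime, $\chi(\Gamma)=1$ forces $q_1=q_2\in\{2,3\}$. Conversely, use row 1 if $q_1=q_2=2$ and row 5 if $q_1=q_2=3$. There each $N_j$ is isomorphic to its type, which is a free product. The check of disjointness above then covers all non-trivial elements of finite order, so $\Gamma$ is torsion-free.
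\end{proof}

\section{Obstructions to uniformization}\label{sec:obstructions}

In this section $F$ is $p$-adic, and $N\le\PGL_2(F)$ is a lattice of mass $M$ with $X_N\cong\bfP^1$. We let $\phi:N\to G$ be a surjection onto a finite group with no elliptic element in its kernel. By Lemma~\ref{lem:torsion}(a), if $m\ge3$ occurs in the signature, then $\zeta_m\notin F$ and every element of order $m$ is elliptic. If $5$ occurs, then also $\sqrt5\in F$, so either $p=5$ or $q\equiv4\bmod5$.

\subsection{Three branch points}

\begin{lem}\label{lem:five}
If $N$ has signature $(2,5^2)$, then $F=\bfQ_2(\sqrt5)$. If $N$ has signature $(3^2,5)$, then $F=\bfQ_5(\sqrt5)$. The signature $(5^3)$ does not occur.
\end{lem}

\begin{proof}
For $(2,5^2)$ we have $(q-1)M=1/10$, and Lemma~\ref{lem:bounds}(a) gives $\nu_5(q-1)\le3$. So $q=4$, equality holds, and every vertex group is $A_5$, acting on the neighbors as $\PGL_2(\bfF_4)$. An involution in $\PGL_2(\bfF_4)$ fixes exactly one point. So an involution in a vertex group fixes exactly two vertices. Hence $\nu_2\le2$, and $F$ is the unramified quadratic extension of $\bfQ_2$.

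For $(3^2,5)$ we have $(q-1)M=2/15$, and Lemma~\ref{lem:bounds}(b) gives $q\le5$. Since $\zeta_3\notin F$, we get $q=5$. Then Lemma~\ref{lem:bounds}(a) gives $\nu_5\le2$, so $\sqrt5$ is a uniformizer.

For $(5^3)$ we have $(q-1)M=2/5$ and $\nu_5(q-1)\le8$. Thus $q\in\{4,5,9\}$ and $M\ge1/20$. For these $q$, a vertex group $A_5$ is transitive on the neighbors. (For $q=9$, its orbits have size divisible by $5$, and $A_4$ does not embed in a Borel subgroup of $\PGL_2(\bfF_9)$.) If two adjacent vertices had group $A_5$, there would be no other vertex orbits and $M\le1/30$. So this does not happen. That excludes $q=5$ and $q=9$, where equality holds in Lemma~\ref{lem:bounds}(a).

Let $q=4$, so that $M=2/15$. An element of order $5$ fixes exactly one vertex $v$, and $N_v$ is $C_5$, $D_5$ or $A_5$. The orbit of $v$ accounts for $2$, $1$ or $1$ branch points respectively. If $N_v=A_5$ and $w$ is a neighbor of $v$, then $N_w$ contains $A_4$, so it is $A_4$ or $S_4$. Its unique subgroup $A_4$ fixes at most two neighbors of $w$, so at most two neighbors of $w$ have group $A_5$. Suppose that there are $k\le3$ orbits of vertices with group $A_5$. By \eqref{eq:count}, their neighbors contribute at least $\frac12\cdot\frac{5k}{60}$ to $M$. We reach the contradiction
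$$
M\ge\frac{3-k}{10}+\frac k{60}+\frac k{24}\ge\frac7{40}>\frac2{15}.\qedhere
$$
\end{proof}

\begin{lem}\label{lem:octahedral}
If $G=S_4$ and $N$ has signature $(3,4^2)$, or if $G=S_4\times C_2$ and $N$ has signature $(2,4,6)$, then $F=\bfQ_3$. The signature $(4^3)$ does not occur with $|G|=128$.
\end{lem}

\begin{proof}
Suppose that $G=S_4\times C_2$. The three local monodromies map to the three non-trivial elements of $G^{\mathrm{ab}}$. The non-trivial character that kills the monodromy of order $4$ is non-trivial on the cube of the monodromy of order $6$, which generates the center. So its kernel is isomorphic to $S_4$, and the preimage of that kernel in $N$ has signature $(3,4^2)$. We may therefore assume that $G=S_4$.

Let $X=X_{\ker\phi}$ and let $V\le S_4$ be the normal four-group. Then $X/V$ is an $S_3$-cover with signature $(3,2,2)$. It is thus a projective line, on which $S_3$ acts by $x\mapsto\zeta_3^jx^{\pm1}$. The cover $X\to X/V$ is branched at the fixed points of the involutions of $S_3$. Over the two fixed points of such an involution, the inertia group is generated by the square of a $4$-cycle lifting it. So the three pairs $\pm\zeta_3^j$ correspond to the three involutions of $V$, and $X$ covers the elliptic curve
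$$
y^2=(x^2-1)(x^2-\zeta_3^2).
$$
Its branch points have cross-ratio $-3$, so its $j$-invariant is $2^4\cdot13^3/3^2$. The Jacobian of $X$ is totally degenerate, which forces $p=3$. Now $(q-1)M=1/6$, and Lemma~\ref{lem:bounds}(c) gives $q=3$. Then $\sqrt5\notin F$, so $N$ contains no $A_5$, and Lemma~\ref{lem:bounds}(b) gives $\nu_3\le2$. Hence $F=\bfQ_3$.

Finally, suppose that $|G|=128$ and that the signature is $(4^3)$. The $G^{\mathrm{ab}}$-cover of $X_N$ is a quotient of a Fermat curve. Its Jacobian has complex multiplication and is totally degenerate, so it is zero. Thus the non-cyclic group $G^{\mathrm{ab}}$ acts faithfully on $\bfP^1$, and it must be $C_2^2$. By Taussky's theorem \cite[Theorem 5.4.5]{Go}, a $2$-group with this abelianization has a cyclic subgroup of index $2$. One of the three monodromies lies in that subgroup but not in the Frattini subgroup. It then has order $64$ rather than $4$.
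\end{proof}

\subsection{Four branch points}

\begin{lem}\label{lem:three}
If $N$ has signature $(3^4)$, and either $G=C_3^2$ or $p=2$, then $q\in\{2,5\}$.
\end{lem}

\begin{proof}
The group $N$ contains no $A_5$. Indeed, if $G=C_3^2$, then $\phi$ would kill its elements of order $3$. If $p=2$, then $\sqrt5\in F$ would imply $\zeta_3\in F$. Since $(q-1)M=2/3$, Lemma~\ref{lem:bounds}(b) gives $\nu_3(q-1)\le4$. We have $q\ne4$ because $\zeta_3\notin F$. If $q=3$, then equality holds and $N$ contains $A_4$. The involutions of this subgroup are elliptic because $i\notin F$, contrary to the signature.
\end{proof}

For $p=2$ we will use the next lemma twice.

\begin{lem}\label{lem:noncommuting}
Suppose that $p=2$, and that $N$ contains no $A_4$ and no elliptic element of odd order. Let $\dS\subset N$ be a set of pairwise non-commuting involutions that contains the square of every element of order $4$. Then each vertex group contains at most $q-1$ elements of $\dS$.
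\end{lem}

\begin{proof}
A vertex group is cyclic or dihedral. If it has an element of order $4$, then the square of that element is central, and so it is the only element of $\dS$ in the group. Otherwise the Sylow $2$-subgroups are abelian, and each contains at most one element of $\dS$. Their number is at most the order of a cyclic subgroup of odd order. Such a subgroup is split, so its order divides $q-1$.
\end{proof}

\begin{lem}\label{lem:four}
If $N$ has signature $(2^3,4)$ or $(2^2,4^2)$ and $G$ is a $2$-group, then $F\in\dF_2$.
\end{lem}

\begin{proof}
In both cases $(q-1)M=b_4/4$. Since $i\notin F$, the involutions of a subgroup $A_4$ would be elliptic and killed by $\phi$. So $N$ contains no $A_4$. If $p$ is odd, Lemma~\ref{lem:bounds}(c) gives $q=3$.

Let $p=2$, and let $\dS$ be the set of squares of elements of order $4$. Two elements of order $4$ with distinct commuting squares are quarter turns about two axes of an octahedron, and they generate $S_4$. So Lemma~\ref{lem:noncommuting} applies to $\dS$. Relate each $z\in\Omega_F$ with $|N_z|=4$ to the vertices fixed by the involution in $N_z$. Then \eqref{eq:count} gives
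$$
b_4\nu_2/4\le2(q-1)M=b_4/2.
$$
Hence $\val(2)=1$.
\end{proof}

\subsection{Five branch points}

\begin{lem}\label{lem:pentagon}
If $N$ has signature $(2^5)$ and there is a surjection $\psi:N\to\bfF_2^4$, then $F\in\dF_1$.
\end{lem}

\begin{proof}
We may assume that $p=2$. The five local monodromies $e_1,\dots,e_5$ span $\bfF_2^4$ and sum to zero, so they satisfy no other relation. Every elliptic element is an involution and maps to some $e_j$. Two elliptic elements with the same image are conjugate. The two fixed points of an elliptic involution $s$ lie over the same branch point, so the centralizer $Z(s)$ in $N$ is a four-group. A sum of three of the $e_j$ is never zero, so $Z(s)$ contains a split involution.

We claim that some split involution has non-zero image. Suppose not. Then each $Z(s)$ contains exactly one split involution $\sigma(s)$. Fix $s$ and put $\sigma=\sigma(s)$. Since $N$ is cocompact, $Z(\sigma)$ acts cocompactly on the axis of $\sigma$. So $Z(\sigma)=A\rtimes\langle s\rangle$, where $A\cong\mu_n\times\bfZ$ with $n$ even. The coset $As$ consists of four $Z(\sigma)$-classes of involutions, indexed by $A/A^2$, and their four images sum to zero. If two elliptic elements $s',s''\in As$ are conjugate in $N$, then they are conjugate in $Z(\sigma)$, because $\sigma(s')=\sigma(s'')=\sigma$. So our sum is a sum of between one and four distinct $e_j$. This contradiction proves the claim.

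Fix a split involution $\sigma$ with $\psi(\sigma)\ne0$, and let $\dS$ be its conjugacy class. Since $\sigma$ is not a square, the pointwise stabilizer of its axis has order dividing $2(q-1)$. Let $\dX$ be the set of pairs $(\sigma',w)$, where $\sigma'\in\dS$ and $w$ is a vertex on its axis. The stabilizer of a pair has order at most $4(q-1)=2/M$. Given $k\ge0$, relate $(\sigma',w)$ to the $q^k$ vertices that lie within distance $k$ of the axis of $\sigma'$ and project to $w$. Let $c_k(v)$ be the number of elements of $\dS$ whose axis is within distance $k$ of $v$. Then \eqref{eq:count} gives
\begin{equation}\label{eq:tube}
\frac{q^k}2\,M\le\sum_{v\in N\backslash T^{(0)}}\frac{c_k(v)}{|N_v|}.
\end{equation}
Put $e=\val(2)$. Each element of $\dS$ fixes the vertices within distance $e$ of its axis.

Suppose that $i\notin F$. Then $N$ has no element of order $4$, since it would be elliptic. An involution in a subgroup $A_4$, or a product of two distinct commuting elements of $\dS$, would be elliptic and killed by $\psi$. So Lemma~\ref{lem:noncommuting} gives $c_e(v)\le q-1$. By \eqref{eq:tube} we have $q^e\le2(q-1)$, and hence $e=1$.

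Suppose that $i\in F$, and take $k=e/2=\val(i-1)\ge1$. The involutions counted by $c_k(v)$ fix the ball of radius $k$ about $v$, so any two of them generate a dihedral $2$-group. If that group had an element of order $4$, this element would be split, and $v$ would lie on its axis by Lemma~\ref{lem:torsion}(c). The two involutions would reverse that axis while fixing all neighbors of $v$, which is impossible. So they commute. Three distinct commuting involutions have product $1$, while $3\psi(\sigma)\ne0$. Hence $c_k(v)\le2$. If $v$ lies on the axis of $\sigma$, then $c_k(v)=1$, since any other involution commuting with $\sigma$ reverses this axis. Now \eqref{eq:tube} gives $q^k<4$. So $q=2$ and $e=2$, that is, $F=\bfQ_2(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\Gamma$ is irreducible, then it is quaternionic by Margulis' arithmeticity theorem, and \cite[Theorem A]{MV} applies. Otherwise write $\Gamma^*$ in the form \eqref{eq:fiber}. By Lemma~\ref{lem:fiber} and Theorem~\ref{thm:BCG}, the group $G$ and the signatures of $N_1$ and $N_2$ form a row of Table~\ref{tab:main}. The row is mixed exactly when $\Gamma\ne\Gamma^*$, and then $F_1=F_2$. The conditions in the last column follow from Lemma~\ref{lem:pentagon} for rows 2 and 11, Lemma~\ref{lem:three} for row 3, and Lemma~\ref{lem:four} for rows 4--6. Lemma~\ref{lem:octahedral} treats rows 7, 8 and 14, and Lemma~\ref{lem:five} treats rows 10, 12 and 13. Row 9 follows from Lemmas~\ref{lem:five} and~\ref{lem:three}. The converse is Proposition~\ref{prop:existence}.
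\end{proof}

\section{Irreducible lattices of higher rank}\label{sec:irreducible}

Suppose, for a contradiction, that $r\ge3$ and that $\Gamma\le H$ is an irreducible lattice acting freely with $|\chi(\Gamma)|=1$. By Margulis' theorem, $\Gamma$ comes from a totally definite quaternion algebra $B$ of discriminant $\fd$ over a totally real field $K$. The fields $F_j$ are the completions of $K$ at the primes dividing a square-free ideal $\fs$ coprime to $\fd$; see \cite[Section 3]{MV}. Let $n$, $d$ and $h$ be the degree, discriminant and class number of $K$. Let $\dP$ be the set of primes dividing $\fs\fd$, and put
$$
k=|\dP|,\qquad m=[\Gamma:\Gamma^*]=|\chi(\Gamma^*)|.
$$
The group $\Gamma/\Gamma^*$ embeds in $\Aut(K)$ and preserves $\fs$ and $\fd$ \cite[Proposition 12]{MV}. An element of $H$ that preserves a factor acts linearly on it, so $\Gamma/\Gamma^*$ permutes the primes dividing $\fs$ freely. Since $B$ ramifies at an even number of places, we have
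\begin{equation}\label{eq:constraints}
3\le r\le\min(n,k),\qquad m\mid\gcd(n,r),\qquad k\equiv n+r\bmod2.
\end{equation}
In particular, $n$ is even if $k=3$.

\subsection{The volume formula}

Let $E/K$ be the maximal elementary abelian $2$-extension that is unramified at all finite primes and totally split at $\dP$. Let $E_0$ be its maximal totally real subfield, and put $t=[E:K]$ and $t_0=[E_0:K]\le h$. Set
$$
w(q)=\frac{q-1}2\cdot\frac1{1-q^{-2}}=\frac{q^2}{2(q+1)},\qquad
V=\frac{2d^{3/2}}{(4\pi^2)^n\,t}\prod_{\fp\in\dP}w(N\fp).
$$

\begin{lem}\label{lem:volume}
We have $t\le2^{n/2}t_0$ and
\begin{equation}\label{eq:volume}
m\ge\frac{2d^{3/2}\zeta_K(2)}{(4\pi^2)^n\,t}\prod_{\fp\in\dP}\frac{N\fp-1}2\ge V.
\end{equation}
If $t=1$, then $m\ge2V$ unless
\begin{equation}\label{eq:star}
\text{each of $i$ and $\zeta_3$ lies in $K_\fp$ for some $\fp\in\dP$.}
\end{equation}
\end{lem}

\begin{proof}
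The first inequality is a form of the theorem of Armitage--Fr\"ohlich \cite{AF}. Write $E=K(\sqrt W)$ with $W\le K^\times/K^{\times2}$. Two elements of $W$ have trivial Hilbert symbol at every finite prime. By reciprocity, their sign vectors form a totally isotropic subspace of $\bfF_2^n$. This subspace has order $t/t_0$.

By \cite[Theorem 9]{MV}, the group $\Gamma^*$ lies in the normalizer $\Phi\le B^\times/K^\times$ of a hereditary $\fo_K[1/\fs]$-order, of some level $\fn$. Let $\Phi^1$ be the image of the norm one group of this order. Prasad's formula \cite[Theorem 7]{MV} and the functional equation give
$$
|\chi(\Phi^1)|=\frac{2d^{3/2}\zeta_K(2)}{(4\pi^2)^n}\prod_{\fp\in\dP}(N\fp-1)\prod_{\fl\mid\fn}(N\fl+1).
$$
The reduced norm embeds $\Phi/\Phi^1$ in the group of totally positive square classes with even valuation outside $\fs\fd\fn$ \cite[Lemma 8]{MV}. Put $R=\fo_K[1/\fs\fd]$. By class field theory, $t=|\Cl^+(R)/2|$ and $t_0=|\Cl(R)/2|$. By the unit theorem, there are $2^{n+k}t_0$ square classes with even valuation outside $\dP$. Their sign map to $\bfF_2^n$ has cokernel of order $t/t_0$, so $2^kt$ of them are totally positive. Hence $[\Phi:\Phi^1]\le2^kt\prod_{\fl\mid\fn}2$. This proves \eqref{eq:volume}, with an extra factor $(N\fl+1)/2$ for each $\fl\mid\fn$.

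Such a factor, multiplied by the Euler factor of $\zeta_K(2)$ at $\fl$, is at least $2$. So $m\ge2V$ if $\fn$ is non-trivial. Suppose that $\fn$ is trivial, that $t=1$, and that some $\zeta\in\{i,\zeta_3\}$ lies in no $K_\fp$ with $\fp\in\dP$. Then $K(\zeta)$ embeds in $B$. By strong approximation, $B$ has $t=1$ conjugacy class of maximal $\fo_K[1/\fs]$-orders. So $\Phi$ contains a conjugate of $\zeta$. This element is elliptic in every factor, so it is not in $\Gamma^*$. Thus $[\Phi:\Gamma^*]\ge2$ and $m\ge2V$.
\end{proof}

\subsection{Discriminant bounds}

We use the unconditional bound of Odlyzko and Poitou \cite{Po}, with Tartar's function $f(x)=9(\sin x-x\cos x)^2/x^6$. It states that, for every $y>0$ and every number field $L$ with $r_1$ real places,
\begin{multline}\label{eq:poitou}
\log|d_L|\ge[L:\bfQ]\Bigl(\gamma+\log4\pi-\int_0^\infty\frac{1-f(yx)}{\sinh x}\,dx\Bigr)\\
+r_1\int_0^\infty\frac{f(yx)}{1+\cosh x}\,dx-\frac{12\pi}{5y}+\sum_\fp\lambda_y(N\fp).
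\end{multline}
Here $\gamma$ is Euler's constant, the sum is over the primes of $L$, and
$$
\lambda_y(q)=4\log q\sum_{j\ge1}\frac{f(yj\log q)}{1+q^j}\ge0.
$$
For $y=1$ the two integrals are $0.4770\ldots$ and $0.6717\ldots$, while $\gamma+\log4\pi=3.1082\ldots$. The first five terms of the series give the following lower bounds.
\begin{center}
\begin{tabular}{cccccccccc}
\toprule
$q$&2&3&4&5&7&8&9&11&13\\
\midrule
$\lambda_1(q)>$&1.366&1.02&0.80&0.64&0.43&0.36&0.30&0.22&0.16\\
\bottomrule
\end{tabular}
\end{center}
Put $c(q)=\frac32\lambda_1(q)+\log w(q)$. Since $w$ is increasing, for prime powers $q$ we obtain
\begin{equation}\label{eq:c}
c(q)>1.643,\ \ 1.76,\ \ 2,\ \ 2.48\qquad\text{for}\qquad q\ge2,\ \ 7,\ \ 13,\ \ 25\quad\text{respectively.}
\end{equation}
The fields $E_0$ and $E$ have the same root discriminant as $K$, and the primes of $\dP$ split totally in them. Applying \eqref{eq:poitou} to each field with $y=1$ gives
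$$
\log d-\sum_{\fp\in\dP}\lambda_1(N\fp)\ge\max\bigl(3.302\,n-7.54/t_0,\ \ 2.631\,n-7.54/t\bigr).
$$
Let $\Theta=\sum_{\fp\in\dP}c(N\fp)-\log m$. Since $\log4\pi^2<3.676$, we get
\begin{align}
\log(V/m)&\ge0.693+1.277\,n+\Theta-11.31/t_0-\log t,\label{eq:R}\\
\log(V/m)&\ge0.693+0.270\,n+\Theta-11.31/t-\log t.\label{eq:C}
\end{align}
By Lemma~\ref{lem:volume}, neither right side is positive. By \eqref{eq:constraints} and \eqref{eq:c}, we always have $\Theta>3.83$. Moreover $\Theta>5.18$ if $k\ge4$, and $\Theta>4.92$ if $(n,k)=(4,3)$.

\begin{lem}\label{lem:t}
We have $t=1$.
\end{lem}

\begin{proof}
First suppose that $t_0\ge2^{11}$. We use the Brauer--Siegel inequality at $s=3/2$ and Zimmert's bound for the regulator (see \cite{Zi} and \cite[Section 6]{BP}):
$$
h\operatorname{Reg}_K\le\tfrac32\,2^{-n}d^{3/4}\pi^{-3n/4}\Gamma(3/4)^n\zeta_K(3/2),\qquad\operatorname{Reg}_K\ge0.04\,e^{0.46n}.
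$$
Comparing Euler factors gives $\zeta_K(3/2)/\zeta_K(2)\le(\zeta(3/2)/\zeta(2))^n$. Hence
$$
\log h\le3.625+\tfrac34\log d+\log\zeta_K(2)-1.345\,n.
$$
Now apply \eqref{eq:poitou} to $E_0$ with $y=1/10$. We have $1-f(yx)\le x^2/500$, and
$$
\int_0^\infty\frac{dx}{1+\cosh x}=1,\qquad
\int_0^\infty\Bigl(\frac{x^2}{\sinh x}+\frac{x^2}{1+\cosh x}\Bigr)dx=\frac72\zeta(3)+\frac{\pi^2}3<7.5.
$$
So $\log d\ge4.093\,n-0.037+\sum_{\fp\in\dP}\lambda_y(N\fp)$. The same estimate for $f$ gives $\lambda_y(2)>2.1$, $\lambda_y(3)>1.5$ and $\lambda_y(4),\lambda_y(5)>1$. Therefore $\frac34\lambda_y(q)+\log\frac{q-1}2>0.88$ for every prime power $q$. Substituting in \eqref{eq:volume} with $t\le2^{n/2}h$ yields
$$
\log m\ge0.39\,n+0.88\,k-2.96.
$$
Since $n,k\ge3$ and $n+k\ge7$, the right side exceeds $\log k$. This contradicts $m\le k$.

If $2\le t_0\le2^{10}$, then $11.31/t_0+\log t_0<6.95$. Since $t\le2^{n/2}t_0$, the right side of \eqref{eq:R} exceeds $0.693+0.93\,n+3.83-6.95>0$.

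So $t_0=1$. If $n\ge8$, the right side of \eqref{eq:R} exceeds $0.693+0.93\,n+3.83-11.31>0$. Hence $n\le7$ and $t\le8$. If $t\in\{4,8\}$, the right side of \eqref{eq:C} exceeds $5.33-4.22$. If $t=2$ and $n\ge6$, that of \eqref{eq:R} exceeds $0.18$. If $t=2$ and $n\le5$, then $0.27\,n+\Theta>5.99$, and the right side of \eqref{eq:C} exceeds $0.33$. All of these are positive, so $t=1$.
\end{proof}

\subsection{Cubic and quartic fields}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:t}, inequality \eqref{eq:R} reads
\begin{equation}\label{eq:last}
\log(V/m)\ge1.277\,n+\Theta-10.617.
\end{equation}
The right side is positive if $n\ge5$, if $n=4$ and $k\ge5$, and if $n=3$ and $k\ge6$. By \eqref{eq:constraints}, three cases remain.

\emph{The case $(n,r,k)=(4,4,4)$.} The right side of \eqref{eq:last} exceeds $-\log2$, so \eqref{eq:star} holds. Since $p$ splits totally, $p\equiv1\bmod12$. Then $\Theta>8-\log4$, and the right side is positive.

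\emph{The case $(n,r,k)=(4,3,3)$.} Here $m=1$. The right side of \eqref{eq:last} is $\Theta-5.509>-\log2$, so \eqref{eq:star} holds. Two of the three completions are $\bfQ_p$. The third has degree at most $2$ and contains both $i$ and $\zeta_3$. So $p\ge5$, and either $p\ge13$ or the third prime has norm at least $25$. By \eqref{eq:c} we get $\Theta>5.76$, a contradiction.

\emph{The case $(n,r,k)=(3,3,4)$.} Here $p$ splits totally, $\fd=\fq$ is prime, and
\begin{equation}\label{eq:cubic}
V=2\,w(N\fq)\Bigl(\frac{\sqrt d\;w(p)}{4\pi^2}\Bigr)^3.
\end{equation}
The totally real cubic fields with $d<229$ have $d=49,81,148,169$ \cite[Appendix B]{Co}. The conductors $\sqrt d$ of the cyclic cubic fields are $7,9,13,19,31,37,43,61,63,\dots$. In the first four of these, the least totally split primes are $13,17,5,7$.

We first exclude $(d,p)=(169,5)$. In this field either $N\fq\ge13$ or $N\fq=8$. In the first case $V>3\ge m$. In the second case $V>2$ and \eqref{eq:star} fails, so $m\ge2V>3$.

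Suppose that $m=1$. The right side of \eqref{eq:last} is $3c(p)+c(N\fq)-6.786>-\log2$, so \eqref{eq:star} holds. By \eqref{eq:c}, this expression is positive if $p\ge7$ or $N\fq\ge13$. If $p\le3$, then $K_\fq$ contains $i$ and $\zeta_3$ and has degree at most $3$, so $N\fq\ge13$. Hence $p=5$. Then $\zeta_3\in K_\fq$, so $N\fq\ge3$. Since $148$ is not a square modulo $5$, we have $d\ge229$. Now \eqref{eq:cubic} gives $V>1.1$, a contradiction.

Suppose that $m=3$. Then $K$ is cyclic and $\fq$ is inert or ramified. So either $N\fq\ge7$, or $N\fq=3$ and $9\mid\sqrt d$. By \eqref{eq:cubic}, the inequality $V\le3$ forces $\sqrt d\,w(p)<32$ in the first case and $\sqrt d\,w(p)<44$ in the second. The first case leaves only $p=2$ and $\sqrt d\in\{31,37,43\}$. There $N\fq\ge27$, and so $V>3$. The second case leaves only $p=2$ and $\sqrt d=63$. There $V>2.7$ and \eqref{eq:star} fails, so $m\ge2V>3$.

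We conclude that $r=2$. Then $\chi(\Gamma)$ is positive, so it equals $1$ and \cite[Theorem A]{MV} applies.
\end{proof}

\end{document}
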